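# A freeness criterion for multiarrangements along an arbitrary hyperplane, and the free multiplicities on braid arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe and Kühne characterized the freeness of a multiarrangement by restriction to a heavy hyperplane, and later to a locally heavy one. We remove the hypothesis on the hyperplane. For every multiarrangement and every hyperplane in it we define a restriction module explicitly from rank-two data. The multiarrangement is free if and only if this module is free and a $b_2$-equality holds. We also extend Abe's division theorem to all multiarrangements. As an application we prove a conjecture of DiPasquale, which completes the classification of free multiplicities on braid arrangements in characteristic zero.

## 1. Introduction

Let $(\mathcal A,m)$ be a central multiarrangement in $V=\mathbb K^\ell$, with all multiplicities positive, and let $S=\operatorname{Sym}V^*$. Put
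$$D(\mathcal A,m)=\{\theta\in\operatorname{Der}S:\ \theta(\alpha_L)\in\alpha_L^{m(L)}S\text{ for all }L\in\mathcal A\},$$
graded by polynomial degree. This module is reflexive. Multiarrangements of rank two are free, and so are the localizations $(\mathcal A_X,m_X)$ of a free multiarrangement [Z, ATW2]. The number $b_2(\mathcal A,m)$ is the sum, over the flats $X$ of codimension two, of the product of the two nonzero exponents of $(\mathcal A_X,m_X)$.

Fix $H=\ker\alpha\in\mathcal A$, and put $\mu=m(H)$ and $R=S/\alpha S$.

### Previous results

For $X\in\mathcal A^H$ let $m^H(X)=|m_X|-\mu$. Suppose $H$ is *heavy*, that is, $2\mu\ge|m|$. Abe and Kühne [AK1, Theorem 1.2] proved that
$$b_2(\mathcal A,m)\ge\mu(|m|-\mu)+b_2(\mathcal A^H,m^H),$$
and that $(\mathcal A,m)$ is free if and only if equality holds and $(\mathcal A^H,m^H)$ is free. In [AK2] they extended this to *locally heavy* hyperplanes, those with $2\mu\ge|m_X|$ whenever $X\in\mathcal A^H$ and $|\mathcal A_X|\ge3$. To my knowledge this is the strongest criterion of its kind for multiarrangements.

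For simple arrangements there are two criteria valid for any hyperplane: that of Yoshinaga and Abe–Yoshinaga [Y1, Y2, AY], and Abe's division theorem [A]. For general multiarrangements there is the addition–deletion theorem [ATW2], which requires a second free multiarrangement in $V$. There is also a homological characterization [D2], which is not a restriction criterion.

### The criterion

For $X\in\mathcal A^H$ choose a linear form $y_X$ with $X=\{\alpha=y_X=0\}$. In the two variables $\alpha,y_X$, the localization $(\mathcal A_X,m_X)$ has a homogeneous basis $\theta_X,\psi_X$ in which $\psi_X$ is divisible by $\alpha$ [ATW2, Proposition 2.1]. The *Euler multiplicity* is $m^*(X)=\deg\theta_X$. Put
$$d_X=\deg\psi_X=|m_X|-m^*(X),\qquad e=|m|-|m^*|.$$
We need one more invariant. If $m^*(X)<d_X$, then $\theta_X$ is unique up to a scalar, and we define $c_X\in\mathbb K$ by
$$y_X^{\mu}\,\frac{\theta_X(\alpha)}{\alpha^\mu}\equiv c_X\,\theta_X(y_X)\pmod\alpha .$$
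Otherwise put $c_X=0$. Call $X$ a *ridge* if $c_X\ne0$.

**Definition.** The *restriction module* of $(\mathcal A,m)$ along $H$ is
$$E=\{(f,\delta)\in R(-\mu)\oplus D(\mathcal A^H,m^*):\ y_X^\mu f-c_X\delta(y_X)\in y_X^{d_X}R\text{ for all }X\in\mathcal A^H\}.$$
The hyperplane $H$ is *split* if it has no ridge, or if at most one $X\in\mathcal A^H$ has $d_X>\mu$.

The number $b_2(E)$ is defined from the Hilbert series in §3. If $E$ is free with basis degrees $d_1,\dots,d_\ell$, it equals $\sum_{i<j}d_id_j$.

**Theorem A.** *Let $(\mathcal A,m)$ be any multiarrangement over any field, and let $H\in\mathcal A$ be any hyperplane.*

1. *We have $b_2(\mathcal A,m)\ge b_2(E)\ge e(|m|-e)+b_2(\mathcal A^H,m^*)$.*
2. *$(\mathcal A,m)$ is free if and only if $E$ is free and $b_2(\mathcal A,m)=b_2(E)$. Its exponents are then the degrees of a basis of $E$.*
3. *Suppose that $(\mathcal A^H,m^*)$ is free and*
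$$b_2(\mathcal A,m)=e(|m|-e)+b_2(\mathcal A^H,m^*).\tag{$*$}$$
*Then $(\mathcal A,m)$ is free with exponents $(e,\exp(\mathcal A^H,m^*))$.*
4. *If $H$ is split, then $(\mathcal A,m)$ is free if and only if $(\mathcal A^H,m^*)$ is free and $(*)$ holds.*

For a locally heavy hyperplane every $d_X$ equals $\mu$, so $m^*=m^H$ and $e=\mu$. The theorems of [AK1, AK2] are therefore special cases of (1) and (4). For $m\equiv1$, part (2) is the Abe–Yoshinaga criterion and part (3) is the division theorem. Section 4 explains these reductions and shows that the scalars $c_X$ cannot be omitted.

### Braid arrangements

Let $\operatorname{char}\mathbb K=0$, and give the hyperplane $x_a=x_b$ of the braid arrangement a multiplicity $m_{ab}\ge1$. We regard the indices as vertices of a complete graph. For distinct vertices put
$$g_w(a,b)=m_{wa}+m_{wb}-m_{ab}.$$
A vertex $w$ is a *free vertex* if $g_w(a,b)\le1$ for all $a,b$. The multiplicity is *balanced* if $g_w(a,b)\ge-1$ for all $w,a,b$.

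Building on [ANN], DiPasquale [D1, Theorem 1.1] proved that a balanced $m$ is free if and only if it is a *free ANN multiplicity*. This means that $m_{ab}=n_a+n_b+\epsilon_{ab}$, where the $n_a$ are nonnegative integers and the $\epsilon_{ab}\in\{0,\pm1\}$ define a signed-eliminable graph in the sense of [ANN]. He conjectured the following statement [D1, Conjecture 6.7], which was known for four vertices [DFMS].

**Theorem B.** *A free multiplicity on a braid arrangement that is not balanced has a free vertex. Consequently, a multiplicity is free if and only if it can be reduced to a balanced free ANN multiplicity by successively deleting free vertices.*

The proof applies Theorem A(4) to hyperplanes that need not be locally heavy.

## 2. The restriction module

Write $D=D(\mathcal A,m)$, $D_X=D(\mathcal A_X,m_X)$ and $D^*=D(\mathcal A^H,m^*)$. Let $D_H=\{\theta:\theta(\alpha)\in\alpha^\mu S\}$ and $F=R(-\mu)\oplus\operatorname{Der}R$. Define a map of degree zero
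$$\rho:D_H\to F,\qquad \rho(\theta)=\big(\theta(\alpha)/\alpha^\mu \bmod\alpha,\ \theta|_H\big).$$
In coordinates with $x_1=\alpha$, it sends the basis $\alpha^\mu\partial_1,\partial_2,\dots,\partial_\ell$ of $D_H$ to a basis of $F$. So $\rho$ is onto, with kernel $\alpha D_H$. Since $\alpha$ is coprime to the other defining forms, $D\cap\alpha D_H=\alpha D$. Hence
$$\rho(D)\cong D/\alpha D,\qquad\text{and likewise}\qquad\rho(D_X)\cong D_X/\alpha D_X .$$

**Lemma 2.1.** *For $X\in\mathcal A^H$ we have $d_X\ge\mu$. If $X$ is a ridge, then $\mu\le m^*(X)<d_X$. The module $E_X:=\rho(D_X)$ is free of rank $\ell$, and*
$$E_X=\{(f,\delta)\in F:\ \delta(y_X)\in y_X^{m^*(X)}R,\quad y_X^\mu f-c_X\delta(y_X)\in y_X^{d_X}R\}.$$
*In particular, $E=\bigcap_XE_X$.*

*Proof.* Write $y=y_X$, $a=m^*(X)$ and $d=d_X$, and use coordinates $\alpha,y,x_3,\dots,x_\ell$. The images of $\theta_X,\psi_X,\partial_3,\dots,\partial_\ell$ form a basis of $E_X$. The first two are homogeneous and independent, and their coefficients involve only $y$. Also $\psi_X|_H=0$. After rescaling we therefore have
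$$\rho(\theta_X)=(c\,y^{a-\mu},\,y^a\partial_y),\qquad\rho(\psi_X)=(y^{d-\mu},0),\tag{2.1}$$
where $d\ge\mu$, and $c=0$ if $a<\mu$. If $a\ge d$, subtract $c\,y^{a-d}\psi_X$ from $\theta_X$. Then $c=c_X$ in all cases, and the assertions follow from (2.1). ∎

**Lemma 2.2.** *There are exact sequences of graded $R$-modules*
$$0\to D/\alpha D\to E\to C\to0,\tag{2.2}$$
$$0\to R(-e)\to E\xrightarrow{\ \pi\ }D^*\to C'\to0,\tag{2.3}$$
*where $C$ and $C'$ are supported in codimension at least two. Moreover, $\operatorname{depth}E_{\mathfrak p}\ge2$ for every prime $\mathfrak p\subset R$ of height at least two.*

*Proof.* Since $D\subset D_X$ for all $X$, we have $\rho(D)\subset E$. Let $\pi$ be the second projection. Its kernel is generated by $(\prod_Xy_X^{d_X-\mu},0)$; the product is the polynomial $B$ of [ATW2]. This generator has degree
$$\mu+\sum_X\big(|m_X|-\mu-m^*(X)\big)=|m|-|m^*|=e.$$

A prime $\mathfrak p$ of height at most one contains at most one $y_X$. If it contains none, then $\rho(D)_{\mathfrak p}=F_{\mathfrak p}=E_{\mathfrak p}$. If it contains $y_X$, then $\rho(D)_{\mathfrak p}=(E_X)_{\mathfrak p}=E_{\mathfrak p}$. In both cases $\pi_{\mathfrak p}$ is onto, in the second case by (2.1).

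Finally, $F/E$ embeds in $\bigoplus_XF/E_X$, which has projective dimension at most one. So $F/E$ has no associated prime of height at least two. This gives the depth bound. ∎

## 3. Proof of Theorem A

The passage from $H$ back to $V$ follows the method of [Y1, Y2, AY]; compare also the Chern class inequalities in [BR]. We give the arguments in algebraic form.

Let $M$ be a finitely generated graded module over a polynomial ring in $n$ variables. Write its Hilbert series as $K_M(t)/(1-t)^n$, and put
$$p_i(M)=\Big(t\frac d{dt}\Big)^iK_M\Big|_{t=1},\qquad b_2(M)=\tfrac12\big(p_1(M)^2-p_2(M)\big).$$
The $p_i$ are additive in exact sequences. For a free module they are the power sums of the basis degrees. They take the same values for $D$ over $S$ and for $D/\alpha D$ over $R$.

If $N$ is supported in codimension at least two, then $K_N=(1-t)^2h(t)$, and
$$\nu(N):=h(1)=\sum_{\operatorname{ht}\mathfrak p=2}\operatorname{length}(N_{\mathfrak p})\deg\mathfrak p\ \ge0.$$
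Thus $p_1(N)=0$ and $p_2(N)=2\nu(N)$. Also, $\nu(N)=0$ exactly when $N$ is supported in codimension at least three.

**Lemma 3.1** (cf. [ATW1]). *We have $p_1(D)=|m|$ and $b_2(D)=b_2(\mathcal A,m)$.*

*Proof.* Consider the exact sequence
$$0\to D\to\operatorname{Der}S\to\bigoplus_LS/\alpha_L^{m(L)}S\to N\to0.$$
The cokernel $N$ is supported on the flats of codimension two. Hence $p_1(D)=|m|$ and
$$b_2(D)=\sum_{\{L,L'\}}m(L)m(L')-\nu(N).$$
Both terms on the right are sums over the flats $X$ of codimension two, and the contribution of $X$ is the same as for $(\mathcal A_X,m_X)$. So $b_2(D)=\sum_Xb_2(D(\mathcal A_X,m_X))=b_2(\mathcal A,m)$. ∎

**Lemma 3.2.** *If $E$ is free and $\nu(C)=0$, then $C=0$.*

*Proof.* Otherwise let $P\subset S$ be a minimal prime of the support of $C$. Then $n=\dim S_P\ge4$, and $C_P$ has finite length. Put $M=D_P$, and let $H^i$ denote local cohomology at the maximal ideal of $S_P$.

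Since $E_P$ has depth $n-1\ge3$, sequence (2.2) gives $H^1(M/\alpha M)\cong C_P$ and $H^2(M/\alpha M)=0$. Since $M$ is reflexive, $H^1(M)=0$. We obtain an exact sequence
$$0\to C_P\to H^2(M)\xrightarrow{\ \alpha\ }H^2(M)\to0.$$
At every nonmaximal prime of $S_P$, the reflexive module $M$ has projective dimension at most $n-3$. So $\operatorname{Ext}^{n-2}(M,S_P)$ has finite length, and by local duality so does $H^2(M)$. Multiplication by $\alpha$ on $H^2(M)$ is thus both nilpotent and surjective. Hence $H^2(M)=0$ and $C_P=0$, a contradiction. ∎

**Proof of (1).** Lemmas 2.2 and 3.1 give
$$b_2(\mathcal A,m)=b_2(E)+\nu(C),\qquad b_2(E)=e|m^*|+b_2(\mathcal A^H,m^*)+\nu(C').\tag{3.1}$$

**Proof of (2).** Suppose $D$ is free. Then $\rho(D)$ is free, so it is the intersection of its localizations at the primes of height one. These agree with the localizations of the torsion-free module $E$. Hence $E=\rho(D)\cong D/\alpha D$, which gives necessity and the statement on exponents.

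Conversely, suppose $E$ is free and $b_2(\mathcal A,m)=b_2(E)$. By (3.1) and Lemma 3.2, $D/\alpha D\cong E$. Since $\alpha$ is a nonzerodivisor on $D$, a minimal free resolution of $D$ reduces modulo $\alpha$ to one of $D/\alpha D$. So $D$ is free.

**Proof of (3).** By $(*)$ and (3.1), $\nu(C)=\nu(C')=0$. Suppose $C'\neq0$, and let $\mathfrak p$ be a minimal prime of its support, so $\operatorname{ht}\mathfrak p\ge3$. Let $I=\pi(E)\cong E/R(-e)$. Since $\operatorname{depth}E_{\mathfrak p}\ge2$ and $\operatorname{depth}R_{\mathfrak p}\ge3$, we have $\operatorname{depth}I_{\mathfrak p}\ge2$. But $D^*$ is torsion-free, so the finite length module $C'_{\mathfrak p}$ embeds in $H^1_{\mathfrak p}(I_{\mathfrak p})=0$. This is a contradiction.

Thus $\pi$ is onto. As $D^*$ is free, $E\cong R(-e)\oplus D^*$ is free, and (2) applies.

**Proof of (4).** If there is no ridge, then $\delta\mapsto(0,\delta)$ is a section of $\pi$. Otherwise there is a ridge $X$, and it is the only flat with $d_X>\mu$. Every other $Y\in\mathcal A^H$ has $d_Y=\mu$ and $c_Y=0$, so it imposes no condition on $f$. Then $\delta\mapsto(c_X\delta(y_X)/y_X^\mu,\ \delta)$ is a section of $\pi$. In both cases $E\cong R(-e)\oplus D^*$, and (4) follows from (2). ∎

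## 4. Special cases and sharpness

**Unbalanced flats are not ridges.** Suppose some $L\in\mathcal A_X$, not necessarily $H$, is heavy in $(\mathcal A_X,m_X)$. The exponents are then $(|m_X|-m(L),m(L))$. A basis element of lowest degree is
$$\eta=\prod_{L'\in\mathcal A_X\setminus\{L\}}\alpha_{L'}^{m(L')}\,\partial,$$
where $\partial\ne0$ is a constant field in the variables $\alpha,y_X$ that kills $\alpha_L$. If $L=H$, we can take $\theta_X=\eta$, and $d_X=\mu$. If $L\ne H$, we can take $\psi_X=\eta$, and $d_X\le m^*(X)=m(L)$. In neither case is $X$ a ridge.

In particular, $d_X=\mu$ for all $X$ when $H$ is locally heavy. More generally, $H$ is split whenever each $(\mathcal A_X,m_X)$ with $X\in\mathcal A^H$ has some heavy hyperplane or has equal exponents.

**Simple arrangements.** If $m\equiv1$, then $m^*\equiv1$ and $d_X=m^H(X)$, and $c_X=1$ whenever $|\mathcal A_X|\ge3$. Let $\theta_{\rm Eu}$ be the Euler field of $H$. The map $(f,\delta)\mapsto(f,\delta-f\theta_{\rm Eu})$ identifies $E$ with $R(-1)\oplus D(\mathcal A^H,m^H)$. So Theorem A(2) becomes [AY, Theorem 5.1], and Theorem A(3) becomes the $b_2$-form of the division theorem [A].

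**Flags.** Induction on the rank, using parts (1), (3) and (4), extends the flag theorems of [AK1, AK2] as follows.

**Corollary 4.1.** *Let $V=X_0\supset X_1\supset\dots\supset X_r$ be a maximal chain of flats. Let $m_0=m$, let $m_i$ be the Euler multiplicity induced by $m_{i-1}$ on $\mathcal A^{X_i}$, and put $e_i=|m_{i-1}|-|m_i|$. Then*
$$b_2(\mathcal A,m)\ge\sum_{i<j}e_ie_j.$$
*Equality implies that $(\mathcal A,m)$ is free with nonzero exponents $e_1,\dots,e_r$. If each $X_i$ is split in $(\mathcal A^{X_{i-1}},m_{i-1})$, then equality is equivalent to freeness.*

**The scalars $c_X$ are needed.** Consider the family of DiPasquale and Wakefield [DW],
$$x^ny^nz^n(x-z)(y-z)(x-\lambda y),\qquad\lambda\ne0,1,$$
which has $b_2=3(n+1)^2$. Take $H=\{z=0\}$. The flats $x=z=0$ and $y=z=0$ are ridges, with $\theta_X=x^n\partial_x+z^n\partial_z$ and $\theta_X=y^n\partial_y+z^n\partial_z$ respectively. Writing $\delta=x^np\,\partial_x+y^nq\,\partial_y$, we get
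$$E\cong\{(f,p,q)\in R(-n)^3:\ x\mid f-p,\quad y\mid f-q,\quad x-\lambda y\mid\lambda^{n-1}p-q\}.$$
If $\lambda^{n-1}\ne1$, then $E\cong R(-n-1)^3$, and Theorem A(2) gives freeness. If $\lambda^{n-1}=1$, then $E$ contains $(1,1,1)$ in degree $n$. Its three basis degrees sum to $3n+3$ and are not all equal, so $b_2(E)<3(n+1)^2$ and freeness fails.

The lattice, the rank-two localizations and $\mathcal A^H$ are independent of $\lambda$ up to isomorphism. So no multiplicity on $\mathcal A^H$ determined by these data can replace $E$ in Theorem A(2).

## 5. Proof of Theorem B

From now on $\operatorname{char}\mathbb K=0$. Restricting a multiplicity to a subset of the vertices is a localization, so it preserves freeness.

### 5.1. Tools

**Triangles.** Consider a triangle with multiplicities $p,q\le r$ and sum $s$. By Wakamiko [W], its exponents are $(p+q,r)$ if $r\ge p+q$, and $(\lfloor s/2\rfloor,\lceil s/2\rceil)$ otherwise. We write $\Delta_T\geq 0$ for the difference of the exponents of a triangle $T$.

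It follows that a triangle with multiplicities $p,q,p+q-g$ has
$$b_2=(p+q)(p+q-g)+\kappa(p,q,g),\qquad\kappa(p,q,g):=\max_{r\in\mathbb Z,\ 0\le r\le\min(p,q)}r(g-r).\tag{5.1}$$
Indeed, its exponents are $(p+q-r,\ p+q-g+r)$, where $r=0$ if $g\le0$, $r=\min(p,q)$ if $g\ge2\min(p,q)$, and $r=\lfloor g/2\rfloor$ otherwise.

**Euler restrictions.** By Saito's criterion, $\theta_X$ and $\psi_X/\alpha$ form a basis after $m(H)$ is lowered by one. So $m^*(X)$ is the exponent that does not drop. The Euler restriction to an edge $jk$ merges $j$ and $k$ into one vertex $z$ and leaves the multiplicities away from $z$ unchanged. Wakamiko's formula gives
$$m^*_{az}=\min\Big\{m_{aj}+m_{ak},\ \max\big\{m_{aj},\,m_{ak},\,\big\lfloor\tfrac12(m_{aj}+m_{ak}+m_{jk})\big\rfloor\big\}\Big\}.\tag{5.2}$$
The flats with $d_X>m_{jk}$ are exactly the triangles $ajk$ with $g_a(j,k)\ge1$. Hence:

**(S)** *The edge $jk$ is split if at most one vertex $a$ has $g_a(j,k)\ge1$.*

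We also use the following fact from [ATW2, Theorems 0.4 and 0.6]. If a multiarrangement is free and stays free when $m(H)$ is lowered by one, then its Euler restriction to $H$ is free.

**Deviation.** Following [D1], let $\mathrm{DV}$ be the sum of $(m_{ab}-m_{bc}+m_{cd}-m_{da})^2$ over all four-cycles $abcd$. On $\ell+1$ vertices, comparison of coefficients gives the identity [D1, §3]
$$\mathrm{DV}=\ell\sum_T|m_T|^2+4\ell\sum_{\{ab,cd\}\text{ disjoint}}m_{ab}m_{cd}-2(\ell-1)|m|^2 .$$
The right side equals $4\ell b_2+\ell\sum_T\Delta_T^2-2(\ell-1)|m|^2$. If $m$ is free, its $\ell$ nonzero exponents sum to $|m|$, so $2\ell b_2\le(\ell-1)|m|^2$. Therefore every free $m$ satisfies
$$\mathrm{DV}\le\ell\sum_T\Delta_T^2.\tag{5.3}$$

On four vertices $w,a,b,c$, the number $\mathrm{DV}$ is the sum of the squared differences of $g_w(a,b)$, $g_w(a,c)$ and $g_w(b,c)$. The weight of the triangle $wab$ has the parity of $g_w(a,b)$. The weight of $abc$ has the parity of the sum of the three values. A balanced triangle has $\Delta_T\in\{0,1\}$, according to the parity of its weight. So (5.3) gives $\mathrm{DV}\le12$ in the balanced case, and more precisely:

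**(B)** *For a free balanced multiplicity on four vertices, the three values of $g_w$ differ by at most $2$. If they are all even, they are equal.*

The last tool is known (cf. [ATW2, Theorem 5.10] and [D1, §6]). We include a proof of the form we need.

**Lemma 5.1.** *Let $G$ be a graph with edge multiplicities. Suppose the neighbours of $w$ are pairwise adjacent, and $g_w(a,b)\le1$ for all neighbours $a,b$. If the graphic multiarrangement of $G-w$ is free, then so is that of $G$.*

*Proof.* The module $D(G)$ consists of the tuples $(f_a)$ with $(x_a-x_b)^{m_{ab}}\mid f_a-f_b$ for each edge $ab$. Let $S'=\mathbb K[x_a:a\ne w]$. Forgetting $f_w$ gives a map $D(G)\to D(G-w)\otimes_{S'}S$ whose kernel is free of rank one. It suffices to show that this map is onto.

Given $(f_a)\in D(G-w)$, let $f\in\operatorname{Frac}(S')[x_w]$ be the unique polynomial of degree less than $\sum_am_{wa}$ with $f\equiv f_a$ modulo $(x_w-x_a)^{m_{wa}}$ for all neighbours $a$. A prime $\mathfrak p\subset S'$ of height one contains at most one difference $x_a-x_b$. For neighbours $a,b$ we have $m_{ab}\ge m_{wa}+m_{wb}-1$, so the binomial theorem gives
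$$f_a-f_b\in\big((x_w-x_a)^{m_{wa}},(x_w-x_b)^{m_{wb}}\big).$$
By the Chinese remainder theorem, the congruences are solvable in $S'_{\mathfrak p}[x_w]$. Division by the monic polynomial $\prod_a(x_w-x_a)^{m_{wa}}$ shows that $f\in S'_{\mathfrak p}[x_w]$. This holds for every such $\mathfrak p$, so $f\in S$. ∎

### 5.2. Setup

Let $m$ be free and not balanced. Choose $j,k$ with
$$t:=-\min_wg_w(j,k)\ge2,$$
and let $M$ be the set of vertices attaining the minimum. For $w\in M$ write $g=g_w$ and $n_a=m_{wa}$. Then $m_{ab}=n_a+n_b-g(a,b)$, and
$$g_a(w,b)=2n_a-g(a,b),\qquad g_a(b,c)=2n_a-g(a,b)-g(a,c)+g(b,c).\tag{5.4}$$
These identities hold for any base vertex $w$ and any multiplicity.

For $u\notin\{w,j,k\}$ put $\sigma_u=g(u,j)+g(u,k)$. Since $g_u(j,k)=2n_u-\sigma_u-t$, we have
$$\sigma_u\le2n_u,\quad\text{with equality if and only if }u\in M.\tag{5.5}$$

In the Euler restriction to $jk$ we have $m^*_{wz}=n_j+n_k$. Let $\gamma_u=n_u+n_j+n_k-m^*_{uz}$ be the value of $g_w(u,z)$ there. By (5.2),
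$$\gamma_u\le\max\{\sigma_u-n_u,\ \lceil(\sigma_u-t)/2\rceil\}\qquad\text{and}\qquad m^*_{uz}\ge m_{uk}.$$
Together with (5.5), these give
$$\gamma_u\le\sigma_u/2\ \text{ (strictly if }u\notin M),\qquad\gamma_u\le n_j+g(u,k).\tag{5.6}$$

### 5.3. Four vertices

**Lemma 5.2.** *If $w\in M$ and $u\notin\{w,j,k\}$, then $g_w(u,j)\le1$ and $g_w(u,k)\le1$.*

*Proof.* Restrict to $\{w,u,j,k\}$. The edge $jk$ is split by (S), so $(*)$ holds by Theorem A(4). Put $\xi=g(u,j)$, $\eta=g(u,k)$, $\gamma=\gamma_u$, $N=n_u+n_j+n_k$ and $h=m^*_{uz}$. The triangle $ujk$ has exponents $(h,e)$. By (5.1),
$$b_2(m)=N(h+e)+he+\kappa(n_u,n_j,\xi)+\kappa(n_u,n_k,\eta),$$
$$e|m^*|+b_2(m^*)=e(N+h)+Nh+\kappa(n_u,n_j+n_k,\gamma).$$
So $(*)$ reads
$$\kappa(n_u,n_j,\xi)+\kappa(n_u,n_k,\eta)=\kappa(n_u,n_j+n_k,\gamma).\tag{5.7}$$

By symmetry assume $\xi\ge\eta$, and suppose $\xi\ge2$. The left side of (5.7) is then positive. So the right side equals $r(\gamma-r)$ for some $r$ with $1\le r\le\min(n_u,n_j+n_k)$. By (5.6), $\gamma\le(\xi+\eta)/2\le\xi$.

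If $r\le n_j$, the first term on the left is at least $r(\xi-r)\ge r(\gamma-r)$. Then (5.7) forces $\gamma=\xi$ and forces the second term to vanish. But $\gamma=\xi$ gives $\eta=\xi\ge2$, so the second term is positive. This is a contradiction.

If $r>n_j$, put $r'=r-n_j$. The left side is at least $n_j(\xi-n_j)+r'(\eta-r')$. Here $\xi-n_j>\gamma-r$, and $\eta-r'\ge\gamma-r$ by (5.6). So the left side exceeds $r(\gamma-r)$, again a contradiction. ∎

In particular, a free unbalanced multiplicity on four vertices has a free vertex, as was shown in [DFMS]. Also, by (5.5) and Lemma 5.2, any two distinct $u,w\in M$ satisfy
$$m_{uw}=1,\qquad m_{uj}=m_{wj},\qquad m_{uk}=m_{wk}.\tag{5.8}$$

**Lemma 5.3.** *No multiplicity on four vertices $w,a,b,c$ with $g_w(a,b)\ge2$, $g_w(a,c)\le0$ and $g_w(b,c)\le0$ is free.*

*Proof.* By (5.4), each of $g_a(w,c)$, $g_b(w,c)$ and $g_c(w,a)$ is at least $2$. So there is no free vertex. If the multiplicity were free, it would therefore be balanced. The first part of (B) then forces the values $(2,0,0)$, and the second part excludes them. ∎

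### 5.4. Five vertices

**Lemma 5.4.** *If $w\in M$ and $u,v\notin M\cup\{j,k\}$ are distinct, then $g_w(u,v)\le1$.*

*Proof.* Restrict to $\{w,u,v,j,k\}$, and suppose that $s:=g(u,v)\ge2$.

*Case 1: $g_u(j,k)\le0$ or $g_v(j,k)\le0$.* The edge $jk$ is split by (S). By Theorem A(4), the Euler restriction on $\{w,u,v,z\}$ is free. By (5.6) and Lemma 5.2, $\gamma_u<\sigma_u/2\le1$, so $\gamma_u\le0$. Likewise $\gamma_v\le0$. This contradicts Lemma 5.3.

*Case 2: $g_u(j,k)\ge1$ and $g_v(j,k)\ge1$.* Then $2n_a-\sigma_a\ge3$ for $a\in\{u,v\}$.

We first show that $\{w,u,v,c\}$ is balanced for each $c\in\{j,k\}$. If it is not, it has a free vertex. This vertex is not $w$. It is not $c$ either, since
$$g_c(u,v)=2n_c-g(u,c)-g(v,c)+s\ge2.$$
So it is some $a\in\{u,v\}$, and $g_a(w,c)=2n_a-g(a,c)\le1$ forces $n_a=g(a,c)=1$. Say $a=u$ and $c=j$. Then $\sigma_u\le-1$, so $g(u,k)\le-2$. Thus $\{w,u,v,k\}$ is not balanced either, and the same reasoning gives $n_v=1$. But then $m_{uv}=2-s\le0$, which is impossible.

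By (B) and Lemma 5.2, for each $c\in\{j,k\}$ the triple $(s;g(u,c),g(v,c))$ is one of
$$(2;1,1),\qquad(2;1,0),\qquad(3;1,1),$$
up to exchanging the last two entries. The triangles $ujk$ and $vjk$ are also balanced, by the hypothesis of Case 2 and (5.4). So $\Delta_{wjk}=t$, and every other $\Delta_T$ is $0$ or $1$ according to parity.

We show that $\Phi:=\mathrm{DV}-4\sum_T\Delta_T^2$ is positive, which contradicts (5.3). Write $\mathrm{DV}(U)$ for the deviation on a set $U$ of four vertices. For $a\in\{u,v\}$,
$$\mathrm{DV}(wajk)=2t^2+(2t+1)\sigma_a+(g(a,j)-g(a,k))^2.$$
The terms in $t^2$ cancel against $4\Delta_{wjk}^2$, and we obtain
$$\Phi=A_j+A_k+B_u+B_v+\mathrm{DV}(uvjk),$$
where
$$A_c=(2t+1)\big(g(u,c)+g(v,c)\big)+\mathrm{DV}(wuvc)-4\big(\Delta_{wuc}^2+\Delta_{wvc}^2+\Delta_{uvc}^2\big)-2\Delta_{wuv}^2,$$
$$B_a=(g(a,j)-g(a,k))^2-4\Delta_{ajk}^2.$$
The values of $A_c$ are as follows.

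| triple | $\mathrm{DV}(wuvc)$ | $\Delta_{wuc}^2+\Delta_{wvc}^2+\Delta_{uvc}^2$ | $\Delta_{wuv}^2$ | $A_c$ |
|---|---|---|---|---|
| $(2;1,1)$ | 2 | 2 | 0 | $4t-4$ |
| $(2;1,0)$ | 6 | 2 | 0 | $2t-1$ |
| $(3;1,1)$ | 8 | 3 | 1 | $4t-4$ |

If $t\ge3$, then $A_c\ge5$ and $B_a\ge-4$, so $\Phi>0$.

If $t=2$, then $A_c\ge3$. Also $B_a=0$ if $g(a,j)=g(a,k)$, and $B_a=-3$ otherwise. So $\Phi\le0$ would force $\mathrm{DV}(uvjk)=0$, and would force the $2\times2$ matrix $(g(a,c))$ to be a permutation matrix. But then $m_{uj}-m_{jv}+m_{vk}-m_{ku}=\pm2$, so $\mathrm{DV}(uvjk)>0$. Hence $\Phi>0$ in this case too. ∎

### 5.5. Conclusion

Choose $w\in M$ with $\sum_am_{wa}$ minimal. We claim that $w$ is a free vertex.

Suppose instead that $g_w(u,v)\ge2$. By Lemma 5.2, $u,v\notin\{j,k\}$. By Lemma 5.4 we may assume $u\in M$. Then $m_{uw}=1$ by (5.8), so $m_{wv}>m_{uv}$. By the choice of $w$, there is a vertex $v'\notin\{u,w\}$ with $m_{uv'}>m_{wv'}$. Clearly $v'\ne v$, and (5.8) shows that $v,v'\notin M\cup\{j,k\}$.

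Restrict to $\{u,w,v,v',j,k\}$. By Lemmas 5.2 and 5.4, both $g_u$ and $g_w$ are at most $1$ on all pairs from $\{v,v',j,k\}$. The multiplicity on these four vertices is free. Applying Lemma 5.1 twice shows that the six-vertex multiarrangement with the edge $uw$ deleted is free. Since $m_{uw}=1$, it follows that the Euler restriction to $uw$ is free.

This restriction is a braid multiarrangement on $\{z,v,v',j,k\}$, where $z$ now denotes the merged vertex $uw$. By (5.2), $m^*_{za}=\max(m_{ua},m_{wa})$. By (5.8), $g_z(j,k)=-t$, whereas $g_v(j,k)$ and $g_{v'}(j,k)$ exceed $-t$. So Lemma 5.4 applies to this free multiplicity and gives
$$g_z(v,v')=m_{wv}+m_{uv'}-m_{vv'}\le1.$$
Since $m_{wv'}<m_{uv'}$, the original multiplicity satisfies
$$g_w(v,v')\le0,\qquad g_w(u,v')=1+m_{wv'}-m_{uv'}\le0,\qquad g_w(u,v)\ge2.$$
This contradicts Lemma 5.3. Hence $w$ is a free vertex, which proves the first assertion of Theorem B.

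Deleting a free vertex preserves freeness by localization, and adding one preserves freeness by Lemma 5.1. The second assertion follows by induction on the number of vertices, together with [D1, Theorem 1.1]. ∎
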